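\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\title{Markov bases of cut ideals: treewidth three, and planar counterexamples to the Sturmfels--Sullivant quartic conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kr\'al', Norine and Pangr\'ac proved that a binary graph model has Markov width at most four if and only if the graph has no $K_4$ minor. This is the case of graphs with a universal vertex of a conjecture of Sturmfels and Sullivant: a cut ideal is generated in degree at most four if and only if the graph has no $K_5$ minor. We extend the degree-four bound to all graphs of treewidth at most three, and we disprove the conjecture in general. For every odd $k\ge3$ there is a planar graph on $3k$ vertices whose cut ideal has a minimal generator of degree $k$. We show that excluding $K_5$ does bound the degree polynomially, whereas subgraphs of clique sums of copies of $K_5$ can need exponential degree. For binary graph models, we construct planar graphs of treewidth three with exponential Markov width, and we show that the Markov width of $K_n$ is $n^{\Theta(n^2)}$.
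\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. A \emph{row} is a vector $\sigma\in\{\pm1\}^V$, taken up to global sign. It \emph{cuts} the edge $uv$ if $\sigma_u\ne\sigma_v$. A \emph{table} of size $k$ is a multiset of $k$ rows. Its \emph{margin} is the vector $x\in\ZZ^E$ in which $x_e$ is the number of rows cutting $e$. A \emph{fiber} is the set of all tables with a given size and margin. A \emph{move of degree $d$} replaces $d$ rows of a table by $d$ rows without changing the margin.

Let $\kappa(G)$ be the least $d$ such that every fiber is connected by moves of degree at most $d$. The \emph{cut ideal} of $G$ \cite{SS} is the toric ideal with one variable for each row, spanned by the differences of monomials (tables) lying in a common fiber. By \cite{DiaS}, $\kappa(G)$ is the largest degree of a minimal generator of this ideal.

The \emph{Markov width} $\mu(G)$ is the corresponding number for the binary graph model of $G$ \cite{DS}. There a table is a multiset of vectors in $\{0,1\}^V$, and one fixes the $2\times2$ marginal on every edge. Let $\widehat G$ be obtained from $G$ by adding a vertex adjacent to all others. If $G$ has no isolated vertices, then \cite[Theorem 4.1]{SS} gives
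\begin{equation}\label{eq:susp}
\mu(G)=\kappa(\widehat G).
\end{equation}

\subsection*{Previous results}

Kr\'al', Norine and Pangr\'ac \cite{KNP} proved that $\mu(G)\le4$ if and only if $G$ has no $K_4$ minor. Engstr\"om, Kahle and Sullivant \cite{EKS} gave another proof. By \eqref{eq:susp}, this theorem is the case of graphs with a universal vertex of the following conjecture.

\medskip\noindent
\textbf{Quartic conjecture} (Sturmfels and Sullivant \cite[Conjecture 3.6]{SS}). \emph{$\kappa(G)\le4$ if and only if $G$ has no $K_5$ minor.}
\medskip

Sturmfels and Sullivant proved the ``only if'' direction from $\kappa(K_5)=6$, and they checked the conjecture on graphs with at most six vertices. They also proved \cite[Theorem 2.1]{SS} that
\begin{equation}\label{eq:sum}
\kappa(G)\le\max\{2,\kappa(G_1),\kappa(G_2)\}
\end{equation}
when $G$ is obtained by gluing $G_1$ and $G_2$ along a clique of one, two or three vertices, with no edges deleted. They conjectured that deleting an edge never increases $\kappa$, so that $\kappa$ is minor-monotone \cite[Conjectures 3.1 and 3.4]{SS}. Engstr\"om \cite{E} proved that the cut ideal is generated by quadrics exactly when there is no $K_4$ minor.

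Develin and Sullivant proposed two competing conjectures \cite[Conjectures 2.4 and 2.5]{DS}: that $\mu$ is bounded on planar graphs, and that $\mu$ depends only on treewidth. In treewidth three, Rauh and Sullivant \cite{RS} proved $\mu(K_{3,n})\le12$. For complete graphs, the best lower bound we know of is $\mu(K_n)=\Omega(n^{2-\varepsilon})$ \cite{KNP}, although exponential growth was suspected in \cite{DS}.

\subsection*{New results}

Our first result settles the quartic conjecture in the negative. No constant can replace four.

\begin{theorem}\label{thm:planar}
For every odd $k\ge3$ there is a planar graph $G_k$ with $3k$ vertices, maximum degree five and treewidth at most five whose cut ideal has a minimal generator of degree $k$. In particular, the quartic conjecture fails for a planar graph on $15$ vertices.
\end{theorem}

The theorem of \cite{KNP} nevertheless extends beyond graphs with a universal vertex.

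\begin{theorem}\label{thm:tw}
If $G$ has treewidth at most three, then $\kappa(G)\le4$.
\end{theorem}

A graph $H$ has no $K_4$ minor exactly when $\widehat H$ has treewidth at most three. So the upper bound of \cite{KNP} is precisely the case of Theorem~\ref{thm:tw} in which $G$ has a universal vertex.

The next two theorems show that $K_5$ separates polynomial from exponential growth of $\kappa$.

\begin{theorem}\label{thm:poly}
If $G$ has $m\ge1$ edges and no $K_5$ minor, then $\kappa(G)\le(m+1)m^{3/2}+2$. Hence $\kappa(G)=O(n^{5/2})$, where $n$ is the number of vertices.
\end{theorem}

\begin{theorem}\label{thm:exp}
Let $r\ge1$.
\begin{enumerate}
\item[(a)] There is a graph $J$ on $5r+2$ vertices, obtained by gluing copies of $K_5$ along edges and triangles, with a spanning subgraph $G$ such that $\kappa(J)\le6$ and $\kappa(G)\ge2^r$.
\item[(b)] There is a planar graph $H$ on $5r+2$ vertices, of treewidth at most three, with $\mu(H)\ge2^r$.
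\end{enumerate}
\end{theorem}

Part (a) shows that Theorem~\ref{thm:tw} has no analogue for treewidth four, and it disproves Conjectures 3.1 and 3.4 of \cite{SS}. Part (b) disproves both conjectures of Develin and Sullivant.

\begin{corollary}
Let $M$ be a $4$-connected graph. Then $\kappa$ is bounded by a polynomial in the number of vertices on $M$-minor-free graphs if and only if $M=K_5$.
\end{corollary}

\begin{proof}
A $4$-connected minor of a clique sum along at most three vertices is a minor of one of the summands. So the graphs of Theorem~\ref{thm:exp}(a) have no $4$-connected minor other than $K_5$. The case $M=K_5$ is Theorem~\ref{thm:poly}.
\end{proof}

Finally, we determine $\log\mu(K_n)$ up to a constant factor.

\begin{theorem}\label{thm:Kn}
As $n\to\infty$,
\[
n^{(1/128-o(1))n^2}\le\mu(K_n)\le n^{(1/2+o(1))n^2}.
\]
\end{theorem}

The five theorems are proved in the next five sections, which are independent of each other.

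\section{The planar counterexamples}

We prove Theorem~\ref{thm:planar}. Fix an odd $k\ge3$, and take indices modulo $k$. Start with the prism with vertices $u_i,v_i$ and edges
\[
a_i=u_iu_{i+1},\qquad b_i=v_iv_{i+1},\qquad r_i=u_iv_i .
\]
We call the edges $r_i$ \emph{rungs}. Inside each square face $Q_i=u_iu_{i+1}v_{i+1}v_i$ place a new vertex $w_i$, and join it to the four corners by \emph{spokes}. This is the graph $G_k$.

The graph is planar, with $3k$ vertices and maximum degree five. Adding $u_0$ and $v_0$ to each of the sets
\[
\{u_i,v_i,w_i,u_{i+1}\},\quad\{v_i,w_i,u_{i+1},v_{i+1}\}\qquad(i=0,\dots,k-1)
\]
gives a path decomposition of width at most five.

Let $\mathcal F$ be the fiber consisting of the tables of size $k$ in which
\begin{itemize}
\item each prism edge is uncut in exactly one row, and
\item each spoke is uncut in exactly $(k-1)/2$ rows.
\end{itemize}
Say that a row has \emph{type $(i,+)$} if its uncut prism edges are exactly $a_{i-1},r_i,b_i$. It has \emph{type $(i,-)$} if they are exactly $b_{i-1},r_i,a_i$.

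\medskip\noindent
\textbf{Step 1: every row of every table in $\mathcal F$ has one of these types.}

A row leaves at least one edge of each odd cycle uncut. Consider the cycle formed by the $a_i$, the cycle formed by the $b_i$, and the triangles containing a vertex $w_i$. On each of these odd cycles the prescribed uncut counts add up to $k$. Hence each of the $k$ rows leaves exactly one edge of each of them uncut.

Fix a row. Every square has an even number of uncut edges. Moreover:
\begin{equation}\tag{$*$}
\text{the uncut edges of a square $Q_l$ are never exactly two opposite edges.}
\end{equation}
Otherwise one of these two edges would have both ends $+$, and the other both ends $-$. One of them would then form with $w_l$ a triangle with three uncut edges.

Let $a_i$ and $b_j$ be the uncut edges of the two $k$-cycles. Suppose $i=j$. By parity in each square, either all rungs are cut or all are uncut. In the first case $Q_i$ violates $(*)$, and in the second $Q_{i+1}$ does. So $i\ne j$.

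For $l\notin\{i,j\}$ the edges $a_l$ and $b_l$ are cut, so parity and $(*)$ show that both rungs of $Q_l$ are cut. Thus every uncut rung lies in both $Q_i$ and $Q_j$. By parity, $Q_i$ has exactly one uncut rung. Therefore $j=i\pm1$, and the only uncut rung is the one shared by $Q_i$ and $Q_j$. This is the claim.

\medskip\noindent
\textbf{Step 2: in a table of $\mathcal F$, all types have the same sign.}

Each rung is uncut exactly once. So for each $i$ there is exactly one row with first index $i$, say of type $(i,\epsilon_i)$. If the cyclic sequence $(\epsilon_i)$ is not constant, then $\epsilon_i=+$ and $\epsilon_{i+1}=-$ for some $i$. Both of these rows leave $b_i$ uncut, a contradiction.

Thus $\mathcal F=\mathcal F_+\sqcup\mathcal F_-$, according to the common sign.

\medskip\noindent
\textbf{Step 3: both classes are nonempty.}

For each $i$ define a row $\sigma^i$ on the prism by
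\[
\sigma^i(u_{i+j})=(-1)^j\quad(0\le j\le k-1),\qquad
\sigma^i(v_{i+j})=(-1)^{j-1}\quad(1\le j\le k).
\]
Since $k$ is odd, this row has type $(i,+)$. The only negative corner of $Q_i$ is $u_{i+1}$, and the only negative corner of $Q_{i-1}$ is $v_{i-1}$. Around every other square the signs alternate.

We choose the signs at $w_l$ separately for each $l$. Put $\sigma^l(w_l)=\sigma^{l+1}(w_l)=-1$. Then the only uncut spoke at $w_l$ is $w_lu_{l+1}$ in $\sigma^l$, and it is $w_lv_l$ in $\sigma^{l+1}$. In each of the other $k-2$ rows, the two possible signs at $w_l$ leave uncut either the pair
\[
\{w_lu_l,\ w_lv_{l+1}\}\qquad\text{or the pair}\qquad\{w_lu_{l+1},\ w_lv_l\}.
\]
Choose the first pair in $(k-1)/2$ of these rows and the second in the remaining $(k-3)/2$. Every spoke is now uncut exactly $(k-1)/2$ times, so the table lies in $\mathcal F_+$. The automorphism exchanging $u_i$ and $v_i$ for all $i$ maps it to a table in $\mathcal F_-$.

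\medskip
A table in $\mathcal F_+$ has no row in common with a table in $\mathcal F_-$. Hence moves of degree less than $k$ do not connect $\mathcal F$. The difference of two such tables is therefore a binomial of degree $k$ in the cut ideal that is not generated by elements of smaller degree. This proves Theorem~\ref{thm:planar}.\qed

\section{Treewidth three}

Fix the table size $k\ge1$. For $x\in\ZZ^E$, a path or cycle $C$, and a set $F\subseteq E(C)$ of \emph{marked} edges, put
\[
\ell_x(C,F)=\sum_{e\in F}(k-x_e)+\sum_{e\in E(C)\setminus F}x_e .
\]
Call $x$ \emph{admissible} if the following hold:
\begin{itemize}
\item $0\le x_e\le k$ for every edge $e$;
\item $x$ has even sum on every cycle;
\item $\ell_x(C,F)\ge k$ for every cycle $C$ and every $F\subseteq E(C)$ of odd size.
\end{itemize}
Every margin is admissible. Indeed, a row cuts an even subset of $E(C)$, which differs from $F$, so the row contributes at least one to $\ell_x(C,F)$.

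We prove a stronger form of Theorem~\ref{thm:tw}. Write $\one_f$ for the unit vector of an edge $f$.

\begin{proposition}\label{prop:tw}
Let $G$ be connected, of treewidth at most three.
\begin{enumerate}
\item[(N)] Every admissible vector is the margin of a table of size $k$.
\item[(L)] If $x$ and $x'=x+2\cdot\one_f$ are admissible, then some table with margin $x$ can be changed into a table with margin $x'$ by replacing two rows.
\item[(M)] Every fiber of tables of size $k$ is connected by moves of degree at most four.
\end{enumerate}
\end{proposition}

Property (N) follows from the work of Ohsugi \cite{O}, and Lemma~\ref{lem:ext}(a) below is essentially his argument. We include the short proofs. Property (L) is modelled on Property 4 in the induction of \cite{KNP}. The new point is that (L), stated for edges and only as an existence claim, survives edge deletion.

\subsection{Adding an edge}

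\begin{lemma}\label{lem:ext}
Let $G$ be connected, let $e=uv$ be a non-edge, and let $x$ be admissible. Let $I(x)$ be the set of integers $t$ such that $(x,t)$ is admissible for $G+e$.
\begin{enumerate}
\item[(a)] $I(x)$ is a nonempty arithmetic progression with difference two.
\item[(b)] If $x'=x\pm2\cdot\one_f$ is admissible and $0<x_g<k$ for every edge $g\ne f$, then $I(x)\cap I(x')\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $P$ ranging over the $u$--$v$ paths of $G$, define
\[
L(x)=\max_{P,\ |F|\text{ odd}}\bigl(k-\ell_x(P,F)\bigr),\qquad
U(x)=\min_{P,\ |F|\text{ even}}\ell_x(P,F).
\]
Both numbers have the parity of $\sum_{g\in E(P)}x_g$, which does not depend on $P$. By the definition of admissibility, $I(x)$ consists of the integers of this parity in $[L(x),U(x)]\cap[0,k]$. Also $L(x)\le k$ and $U(x)\ge0$.

We use the following observation twice. Let $L\le U$ be integers of the same parity with $L\le k$ and $U\ge0$. Then $[L,U]\cap[0,k]$ contains an integer of that parity. Namely, take $L$ if $L\ge0$, take $U$ if $U\le k$, and otherwise take $0$ or $1$.

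(a) Let $(P,F)$ and $(P',F')$ be marked $u$--$v$ paths with $|F|$ odd and $|F'|$ even. The multiset union of their edges decomposes into cycles and doubled edges, and one of these parts carries an odd number of marks. Such a cycle contributes at least $k$, and a doubled edge with one mark contributes exactly $k$. Hence
\begin{equation}\label{eq:walk}
\ell_x(P,F)+\ell_x(P',F')\ge k .
\end{equation}
This gives $L(x)\le U(x)$, and the observation proves (a).

(b) For the same marked paths we claim that
\[
\ell_x(P,F)+\ell_{x'}(P',F')\ge k.
\]
If $\ell_x(P,F)\ge\ell_{x'}(P,F)$ or $\ell_{x'}(P',F')\ge\ell_x(P',F')$, this follows from \eqref{eq:walk} for $x'$ or for $x$. Otherwise $f$ lies on both paths, it is marked on exactly one, and its two contributions add up to $k-2$. Since $uv$ is a non-edge, each path has an edge other than $f$. By hypothesis each such edge contributes at least one, which proves the claim.

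Thus $L(x)\le U(x')$, and by symmetry $L(x')\le U(x)$. Apply the observation to $\max\{L(x),L(x')\}$ and $\min\{U(x),U(x')\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tw}}

We use induction on the number of vertices and, for a fixed number of vertices, on the number of non-edges.

\medskip\noindent
\textbf{Case 1: $G$ is complete on at most three vertices.}

The graphs $K_1$ and $K_2$ are immediate. For $K_3$, the number $n_0$ of constant rows and the number $n_1$ of rows separating vertex $1$ from the other two are
\[
n_0=k-\tfrac12(x_{12}+x_{13}+x_{23}),\qquad n_1=\tfrac12(x_{12}+x_{13}-x_{23}),
\]
and similarly for $n_2,n_3$. For admissible $x$ these are nonnegative integers, which gives (N). Raising $x_{12}$ by two raises $n_1,n_2$ by one and lowers $n_0,n_3$ by one, which gives (L). Property (M) is trivial, because
\begin{equation}\label{eq:rigid}
\text{a table on $K_1$, $K_2$ or $K_3$ is determined by its size and margin.}
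\end{equation}

\medskip\noindent
\textbf{Case 2: $G=K_4$.}

Represent each row so that its restriction to $\{1,2,3\}$ is one of
\[
\rho_0=(+,+,+),\quad\rho_1=(+,-,-),\quad\rho_2=(-,+,-),\quad\rho_3=(-,-,+).
\]
By Case 1, an admissible $x$ determines the number $z_j$ of rows with restriction $\rho_j$. Let $D_j$ be the sum of $\sigma_4$ over these rows. A table is then the same as a choice of
\[
D_j\in\{-z_j,-z_j+2,\dots,z_j\}\qquad(j=0,1,2,3).
\]
It has margin $x$ exactly when $\sum_j\rho_j(i)D_j=k-2x_{i4}$ for $i=1,2,3$. The matrix with rows $(1,\rho_j)$ is a Hadamard matrix, so the real solutions of these equations are
\[
D_j=t+\alpha_j,\qquad\text{where }\alpha_j=\tfrac14\sum_{i=1}^3\rho_j(i)(k-2x_{i4})\text{ and }t\in\mathbb R .
\]
Thus the fiber corresponds to the intersection of the four progressions $\{-\alpha_j-z_j,\dots,-\alpha_j+z_j\}$ of difference two.

This intersection is nonempty if $z_j+z_l\pm(\alpha_j-\alpha_l)$ is a nonnegative even integer for all $j\ne l$. Indeed, all endpoints then differ by even integers, and no left endpoint exceeds a right endpoint. By permuting $1,2,3$ it suffices to check two pairs:
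\begin{align*}
z_0+z_1\pm(\alpha_0-\alpha_1)&=(k-x_{23})\pm(k-x_{24}-x_{34}),\\
z_2+z_3\pm(\alpha_2-\alpha_3)&=x_{23}\pm(x_{34}-x_{24}).
\end{align*}
These are nonnegative and even by admissibility on the triangle $234$. This proves (N). Changing $t$ by two changes $\sigma_4$ in one row of each of the four classes, which proves (M).

For (L), let $f=14$, and let $D,D'$ describe tables with margins $x,x'$. The $z_j$ are the same for both, and
\[
D'-D=(\tau,\tau,\tau+2,\tau+2)
\]
for an even integer $\tau$. Put $D''=D+(0,0,2,2)$ if $\tau\ge0$, and $D''=D-(2,2,0,0)$ if $\tau\le-2$. Each $D''_j$ lies between $D_j$ and $D'_j$, so $D''$ describes a table. This table has margin $x'$ and arises from $D$ by replacing two rows.

\medskip\noindent
\textbf{Case 3: $G$ is chordal and not complete.}

Take a simplicial vertex $s$. Its neighbourhood $K$ is a clique with $1\le|K|\le3$. The proposition holds for the smaller connected graphs $G_1=G-s$ and $G_2=G[K\cup\{s\}]$. We glue as in \cite[Theorem 2.1]{SS}.

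By \eqref{eq:rigid}, tables of equal size on $G_1$ and $G_2$ whose margins agree on $K$ have the same restriction to $K$. They can be glued by pairing rows that agree on $K$. This gives (N).

Any two gluings of the same pair of tables are connected by exchanging the partners of two rows, which is a move of degree two. In a move on $G_i$, the removed and inserted rows have the same restriction to $K$ as multisets, by \eqref{eq:rigid}. So the move lifts to a move on $G$ of the same degree that fixes the restriction to the other graph. This gives (M).

For (L), it suffices to find, for $i=1,2$, tables $S_i+A_i$ and $S_i+A_i'$ on $G_i$ whose margins are the restrictions of $x$ and $x'$, such that
\[
|A_i|=|A_i'|=2,\qquad A_1|_K=A_2|_K,\qquad A_1'|_K=A_2'|_K .
\]
Here $+$ is the union of multisets. Then also $S_1|_K=S_2|_K$, and we glue the three pairs separately.

Suppose first that $f$ does not have both ends in $K$. Apply (L) to the graph $G_i$ containing $f$. By \eqref{eq:rigid}, $A_i|_K=A_i'|_K$. On the other graph $G_j$ take any table with the required margin, and let $A_j=A_j'$ consist of two of its rows with restriction $A_i|_K$.

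Suppose next that $f=uv$ with $u,v\in K$. Apply (L) to both graphs. The margin on $f$ is $0$ for $A_i$ and $2$ for $A_i'$. If $K$ has a third vertex $w$, then the margins of $A_i$ on $uw$ and $vw$ are equal, while those of $A_i'$ add up to two. These margins are the same for $A_i$ and $A_i'$, so all of them equal one. By \eqref{eq:rigid}, neither $A_i|_K$ nor $A_i'|_K$ depends on $i$.

\medskip\noindent
\textbf{Case 4: $G$ is not chordal.}

The graph $G$ has a chordal supergraph on the same vertices with no $K_5$. So there is a non-edge $e$ such that $G+e$ has treewidth at most three, and the proposition holds for $G+e$. Lemma~\ref{lem:ext}(a) gives (N) for $G$.

The fiber of $G$ with margin $x$ is the union of the fibers of $G+e$ with margins $(x,t)$, for $t\in I(x)$. Each of these is connected by moves of degree at most four. Apply (L) to the edge $e$ of $G+e$. It shows that the fibers for consecutive values $t,t+2\in I(x)$ are joined by a move of degree two on $G$. This gives (M).

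It remains to prove (L). If $0<x_g<k$ for every $g\ne f$, choose $t\in I(x)\cap I(x')$ by Lemma~\ref{lem:ext}(b), and apply (L) for $G+e$ to $(x,t)$ and $(x',t)$.

Otherwise $x_g\in\{0,k\}$ for some $g\ne f$. Negating one coordinate in all rows replaces $x_h$ by $k-x_h$ for the edges $h$ at that vertex. This does not affect (L), except that it may exchange the roles of $x$ and $x'$. So assume $x_g=0$.

By (N) there are tables with margins $x$ and $x'$. None of their rows cuts $g$, so they are tables on the simple contraction $G/g$. Edges that become parallel have equal margins in both tables. Since only the margin of $f$ changes, $f$ becomes parallel to no other edge. Hence the two margins on $G/g$ differ by $2\cdot\one_f$. The graph $G/g$ is connected, has treewidth at most three, and has fewer vertices. Apply (L) to it, and pull the resulting tables back to $G$.\qed

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
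For connected $G$ this is (M). Otherwise choose a root in each component. Negating a row on one component is a move of degree one, so we may assume that every row is constant on the roots. Now apply (M) to the graph obtained by identifying the roots, which still has treewidth at most three.
\end{proof}

\section{A polynomial bound without $K_5$ minors}

A \emph{cut vector} is the margin of a single row. We use the following theorem of Fu and Goddyn \cite{FG}.

\begin{quote}
\emph{Suppose $G$ has no $K_5$ minor. If a vector is both a nonnegative real combination and an integer combination of cut vectors of $G$, then it is a nonnegative integer combination of them.}
\end{quote}

Let $\mathcal A=\{(v,1):v\text{ a cut vector}\}\subset\ZZ^{m+1}$. This set has rank $m+1$. Let $S$ be the semigroup it generates, and let $\overline S=\mathbb R_{\ge0}\mathcal A\cap\ZZ\mathcal A$. Laso\'n and Micha\l ek \cite{LM} showed that $\overline S\setminus S$ is finite when $G$ has no $K_5$ minor. We need a quantitative version.

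\begin{lemma}\label{lem:holes}
Let $G$ have $m\ge1$ edges and no $K_5$ minor. If $(x,k)\in\overline S$ and $k\ge(m+1)m^{3/2}$, then $(x,k)\in S$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $(x,k)=\sum_{i=0}^m\lambda_i(v_i,1)$ with cut vectors $v_i$ and $\lambda_i\ge0$. We may assume $\lambda_0\ge k/(m+1)\ge m^{3/2}$. Replacing $x_e$ by $k-x_e$ on the support of $v_0$ is a linear involution that permutes $\mathcal A$. So we may also assume $v_0=0$.

The vector
\[
y=x-\sum_{i=1}^m\lfloor\lambda_i\rfloor v_i=\sum_{i=1}^m(\lambda_i-\lfloor\lambda_i\rfloor)v_i
\]
has entries at most $m$. By the theorem of Fu and Goddyn it is a sum of cut vectors. Take such a sum with the least number $r$ of terms. The sum of two cut vectors with disjoint supports is a cut vector, so any two terms share an edge. Hence
\[
r(r-1)\le\sum_e y_e(y_e-1)\le m^2(m-1),
\]
which gives $r\le m^{3/2}\le\lambda_0$. Thus $x$ is a sum of $r+\sum_{i\ge1}\lfloor\lambda_i\rfloor\le k$ cut vectors. Add copies of the zero cut vector to obtain exactly $k$.
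\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $R=\mathbb C[S]$ and $\overline R=\mathbb C[\overline S]$, graded by the last coordinate. The ring $R$ is the quotient of a polynomial ring by the cut ideal, and $\overline R$ is a finite graded module over that polynomial ring.

By the theorems of Hochster and of Danilov and Stanley \cite[Theorem 6.3.5]{BH}, the normal semigroup ring $\overline R$ is Cohen--Macaulay, and its canonical module is spanned by the elements of $\overline S$ in the interior of the cone. These elements have positive degree. So the only nonzero local cohomology module of $\overline R$ is the $(m+1)$st, and it vanishes in nonnegative degrees. By the description of Castelnuovo--Mumford regularity through local cohomology \cite[Chapter 4]{Eis}, $\operatorname{reg}\overline R\le m$.

Put $h=\lceil(m+1)m^{3/2}\rceil$. By Lemma~\ref{lem:holes}, $\overline R/R$ vanishes in degrees at least $h$. The exact sequence $0\to R\to\overline R\to\overline R/R\to0$ gives
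\[
\operatorname{reg}R\le\max\{\operatorname{reg}\overline R,\ \operatorname{reg}(\overline R/R)+1\}\le h .
\]
Therefore $\kappa(G)\le\operatorname{reg}R+1\le h+1$. Finally, a graph on $n$ vertices with no $K_5$ minor has fewer than $3n$ edges.
\end{proof}

\section{Exponential degree in bounded treewidth}

The margins on a clique can force every row to satisfy a linear equation. We chain such equations so that a quantity not recorded by the margin doubles at each step. The use of sign reversal here and in the next section is in the spirit of the Lawrence lifting \cite[Chapter 7]{St}.

\begin{lemma}\label{lem:amp}
Let $F$ be a graph. Let $\Lambda\subseteq\QQ^{V(F)}$ be defined by homogeneous linear equations, each supported on a clique of $F$, and suppose that $\Omega=\Lambda\cap\{\pm1\}^{V(F)}$ spans $\Lambda$. For a set $W\subseteq V(F)$ put
\[
\Lambda_0=\{\delta\in\Lambda:\delta_w=0\text{ for all }w\in W\}.
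\]
Suppose there are vertices $u,v$ and a number $N$ such that $|\delta_v|=N|\delta_u|$ on $\Lambda_0$, and $\delta_u$ is not identically zero on $\Lambda_0$. Let $G$ be obtained from $F$ by adding a vertex $b$ with neighbourhood $W$. Then $\kappa(G)\ge N$.
\end{lemma}

\begin{proof}
Represent all rows with $\sigma_b=1$, and identify them with vectors in $\{\pm1\}^{V(F)}$. Let $\delta(T)$ be the sum of the rows of a table $T$. The fiber of $T$ is determined by its size, by $\delta(T)|_W$, and by the sums $\sum_{\sigma\in T}\sigma_p\sigma_q$ for $pq\in E(F)$.

Choose $\delta\in\Lambda_0$ with $\delta_u\ne0$. Since $\Omega=-\Omega$ spans $\Lambda$, after scaling we have $\delta=\delta(T)$ for a table $T$ with rows in $\Omega$. Negate every row on $V(F)$ to obtain $T'$. Then $T'$ lies in the same fiber, and $\delta(T')=-\delta$.

Let $\phi=0$ be one of the defining equations. Its support is a clique, so $\sum_\sigma\phi(\sigma)^2$ is constant on the fiber. This sum is zero for $T$. Hence every table $T''$ in the fiber has all its rows in $\Omega$, and so $\delta(T'')\in\Lambda_0$.

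Any sequence of moves from $T$ to $T'$ contains a move that changes the coordinate $\delta_u$. By parity the change is at least two in absolute value. That move changes $\delta_v$ by at least $2N$, so it replaces at least $N$ rows.
\end{proof}

We check the spanning hypothesis with a simple criterion. Order a system of free coordinates on $\Lambda$. Suppose that for each free coordinate there are two elements of $\Omega$ that differ in it and agree in all earlier ones. Their differences form a triangular basis, so $\Omega$ spans $\Lambda$.

Both constructions use the vertices $x_1,\dots,x_{r+1}$ and $y_i,p_i,q_i,t_i$ for $1\le i\le r$. We use the same letter for a vertex and its coordinate.

\begin{proof}[Proof of Theorem~\ref{thm:exp}(a)]
Let $F$ be the union of the cliques $\{x_i,y_i,p_i,q_i\}$ and $\{x_i,y_i,t_i,x_{i+1}\}$. Define $\Lambda$ by
\[
q_i=x_i-y_i+p_i,\qquad t_i=x_i+y_i-x_{i+1}\qquad(1\le i\le r).
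\]
Take the free coordinates in the order $x_1,y_1,p_1,x_2,y_2,p_2,\dots,x_{r+1}$, and build elements of $\Omega$ from left to right. The signs $x_1$ and $y_i$ are arbitrary. The choices $p_i=y_i$ and $x_{i+1}=x_i$ are always allowed, so every valid beginning extends. Both signs are allowed for $p_i$ when $y_i=x_i$, and for $x_{i+1}$ when $y_i=-x_i$. By the criterion, $\Omega$ spans $\Lambda$.

Let $W$ consist of all $p_i,q_i,t_i$. Then $\Lambda_0$ is given by $y_i=x_i$ and $x_{i+1}=2x_i$, with $x_1$ arbitrary. Lemma~\ref{lem:amp} gives a graph $G$ on $5r+2$ vertices with $\kappa(G)\ge2^r$.

Let $J=\widehat F$, with universal vertex $b$. Then $G$ is a spanning subgraph of $J$. The graph $J$ is a chain of copies of $K_5$, glued along the triangles $\{b,x_i,y_i\}$ and the edges $bx_i$ for $2\le i\le r$. From \eqref{eq:sum} and $\kappa(K_5)=6$ we get $\kappa(J)\le6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(b)]
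Let $F_0$ be the union of the triangles
\[
\{x_i,p_i,q_i\},\qquad\{y_i,p_i,t_i\},\qquad\{x_i,y_i,x_{i+1}\}\qquad(1\le i\le r).
\]
Each block of $F_0$ is a triangle $x_iy_ip_i$ with one further triangle attached to each side. So $F_0$ is outerplanar. Let $F=\widehat{F_0}$, with universal vertex $o$. Define $\Lambda$ by
\[
x_i+p_i+q_i=o,\qquad y_i+p_i+t_i=o,\qquad x_i+y_i+x_{i+1}=o .
\]

Take the free coordinates in the order $o,x_1,y_1,p_1,\dots,y_r,p_r$. A choice of signs gives an element of $\Omega$ exactly when, at each stage $i$, at most one of $x_i,y_i,p_i$ differs from $o$. The signs $o$ and $x_1$ are arbitrary. The choice $y_i=p_i=o$ is always allowed, and it gives $x_{i+1}=-x_i$. So for any $i$, a suitable choice of $x_1$ gives a valid beginning with $x_i=o$. After that beginning, $(y_i,p_i)$ may be any of $(o,o)$, $(-o,o)$ and $(o,-o)$. By the criterion, $\Omega$ spans $\Lambda$.

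Let $W$ consist of $o$ and all $q_i,t_i$. Then $\Lambda_0$ is given by $x_i=y_i=-p_i$ and $x_{i+1}=-2x_i$, with $x_1$ arbitrary. Lemma~\ref{lem:amp} gives a graph $G$ with $\kappa(G)\ge2^r$.

The vertex $o$ is universal in $G$, so $G=\widehat H$ for $H=G-o$. The graph $H$ has $5r+2$ vertices and arises by adding one vertex to an outerplanar graph. Hence it is planar and has treewidth at most three. By \eqref{eq:susp}, $\mu(H)\ge2^r$.
\end{proof}

\section{Complete graphs}

In this section a table is a multiset of vectors in $\{0,1\}^n$. Two tables lie in the same fiber of the binary model of $K_n$ exactly when every polynomial of degree at most two has the same sum over both.

\begin{lemma}\label{lem:tensor}
Let $B_r\in\{0,1\}^\beta$ for $r\in R$ and $A_c\in\{0,1\}^\alpha$ for $c\in C$ be finite families of nonzero column vectors. Let $\Gamma\subseteq R\times C$ and
\[
\Lambda=\Bigl\{y\in\QQ^\Gamma:\sum_{(r,c)\in\Gamma}y_{rc}B_rA_c^{\mathsf T}=0\Bigr\}.
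\]
Suppose $\gamma,\gamma'\in\Gamma$ satisfy $|y_{\gamma'}|=N|y_\gamma|$ on $\Lambda$, and $y_\gamma$ is not identically zero on $\Lambda$. Then $\mu(K_n)\ge N/2$ for all $n\ge|R|+|C|+2\alpha+2\beta$.
\end{lemma}

\begin{proof}
Split the $n$ coordinates into blocks
\[
p\in\{0,1\}^R,\quad q\in\{0,1\}^C,\quad f^+,f^-\in\{0,1\}^\beta,\quad g^+,g^-\in\{0,1\}^\alpha,
\]
and spare coordinates. For $(r,c)\in\Gamma$ and signs $s,s'$, define the \emph{valid vector} $\xi(r,c,s,s')$ by
\[
p=\one_r,\quad q=\one_c,\quad f^{\pm}=\tfrac{1\pm s}{2}B_r,\quad g^{\pm}=\tfrac{1\pm s'}{2}A_c,
\]
with all spare coordinates zero. A valid vector determines $r,c,s,s'$.

The valid vectors are exactly the common zeros in $\{0,1\}^n$ of the spare coordinates and of the following polynomials, for all indices $l,l',j,j'$:
\begin{gather*}
\Bigl(\sum_rp_r-1\Bigr)^2,\qquad\Bigl(\sum_cq_c-1\Bigr)^2,\qquad p_rq_c\quad\text{for }(r,c)\notin\Gamma,\\
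\Bigl(f_l^++f_l^--\sum_rB_r(l)p_r\Bigr)^2,\qquad f_l^+f_{l'}^-,\\
\Bigl(g_j^++g_j^--\sum_cA_c(j)q_c\Bigr)^2,\qquad g_j^+g_{j'}^- .
\end{gather*}
All of these have degree at most two and are nonnegative on $\{0,1\}^n$. So if one table in a fiber consists of valid vectors, then every table in that fiber does.

Choose an integral $y\in\Lambda$ with $y_\gamma\ne0$. For each $(r,c)$, take $|y_{rc}|$ copies of each of the two vectors $\xi(r,c,s,s')$ with $ss'=\operatorname{sign}y_{rc}$. Call the resulting table $T_y$.

On valid vectors, a polynomial $\phi$ of degree at most two has the form
\[
\phi_0(r,c)+s\,\phi_1(r,c)+s'\phi_2(r,c)+ss'\phi_3(r,c).
\]
Here $\phi_3$ is a linear combination of the functions $B_r(l)A_c(j)$, since only products of an $f$-coordinate and a $g$-coordinate contribute to it. The sum of $\phi$ over $T_y$ is therefore
\[
2\sum|y_{rc}|\phi_0(r,c)+2\sum y_{rc}\phi_3(r,c)=2\sum|y_{rc}|\phi_0(r,c).
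\]
So $T_y$ and $T_{-y}$ lie in the same fiber.

For a table $T$ in this fiber, let $Y_{rc}(T)$ be the sum of $ss'$ over its vectors with labels $r,c$. Each polynomial $(f_l^+-f_l^-)(g_j^+-g_j^-)$ sums to zero over $T_y$, and hence over $T$. This says that $Y(T)\in\Lambda$.

Since $Y(T_{\pm y})=\pm2y$, any sequence of moves from $T_y$ to $T_{-y}$ contains a move that changes $Y_\gamma$. That move changes $Y_{\gamma'}$ by at least $N$. Replacing one vector changes $Y_{\gamma'}$ by at most two, so the move has degree at least $N/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kn}]
\emph{Lower bound.} Alon and V\~u \cite{AV} proved that the largest absolute value of an entry of the inverse of an invertible $d\times d$ matrix with entries in $\{0,1\}$ is $d^{(1/2+o(1))d}$. Let $M$ be an extremal matrix, with columns $M_1,\dots,M_d$, and let $\nu=(M^{-1})_{ab}$ be such an entry. We connect $d$ copies of $M$ in series.

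Let $e_1,\dots,e_d$ be the unit vectors of $\QQ^d$, and put $e_0=e_{d+1}=0$. As the family $(B_r)$ take the $2d+1$ vectors
\[
e_i\quad(1\le i\le d),\qquad e_i+e_{i+1}\quad(0\le i\le d),
\]
where repeated vectors have distinct labels. Let $\varepsilon_0,\varepsilon_1$ be the two further unit vectors of $\QQ^d\oplus\QQ^2$, with subscripts read modulo two. Write $[j=a]$ for $1$ if $j=a$ and $0$ otherwise. As the family $(A_c)$ take the $2d+4$ vectors
\[
\varepsilon_i,\qquad e_b+\varepsilon_i,\qquad M_j+[j=a]\varepsilon_i\qquad(i\in\{0,1\},\ 1\le j\le d).
\]
The set $\Gamma$ consists of the following pairs, listed with the names of their coefficients:
\[
\begin{array}{lll}
(e_i+e_{i+1},\ \varepsilon_i)&\lambda_i&(0\le i\le d),\\
(e_i,\ e_b+\varepsilon_{i-1})&y_{i0}&(1\le i\le d),\\
(e_i,\ M_j+[j=a]\varepsilon_i)\quad&y_{ij}\quad&(1\le i,j\le d).
\end{array}
\]
Row $i$ of the matrix equation defining $\Lambda$ says that
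\[
\sum_{j=1}^dy_{ij}M_j+y_{i0}e_b=0,\qquad y_{i0}+\lambda_{i-1}=0,\qquad y_{ia}+\lambda_i=0 .
\]
Equivalently,
\[
y_{i0}=-\lambda_{i-1},\qquad(y_{ij})_{j=1}^d=\lambda_{i-1}M^{-1}e_b,\qquad\lambda_i=-\nu\lambda_{i-1}.
\]
So $\lambda_0$ is arbitrary and $|\lambda_d|=|\nu|^d|\lambda_0|$. Lemma~\ref{lem:tensor} gives $\mu(K_n)\ge|\nu|^d/2$ for $n\ge8d+9$. Taking $d=\lfloor(n-9)/8\rfloor$ gives the lower bound.

\emph{Upper bound.} This is the standard circuit bound \cite[Chapter 4]{St}. The fibers are those of the $0/1$ matrix whose $2^n$ columns list the values of the $D=1+n+\binom n2$ squarefree monomials of degree at most two. A circuit of this matrix has at most $D+1$ nonzero entries. By Cramer's rule and Hadamard's inequality, each entry has absolute value at most $D^{D/2}$.

Every integer kernel vector is a nonnegative combination of at most $2^n$ circuits whose signs agree with its own. Split off the integer parts of the coefficients. This writes the vector as a sum, without cancellation, of integer kernel vectors of $\ell_1$-norm at most $2^n(D+1)D^{D/2}$. Applying these one at a time connects any two tables in a fiber. Hence
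\[
\mu(K_n)\le2^n(D+1)D^{D/2}=n^{(1/2+o(1))n^2}.\qedhere
\]
\end{proof}

\section{Remaining questions}

By Theorems~\ref{thm:planar} and~\ref{thm:tw}, the least treewidth of a counterexample to the quartic conjecture is four or five. We do not know which.

The maximum of $\kappa$ over $K_5$-minor-free graphs with at most $n$ vertices lies between $n/3-O(1)$ and $O(n^{5/2})$. If the cut semigroup of $G$ is normal, that is, if $S=\overline S$, then the proof of Theorem~\ref{thm:poly} gives $\kappa(G)\le m+1$. So the maximum is $\Theta(n)$ if $K_5$-minor-free graphs have normal cut semigroups, as conjectured in \cite[Conjecture 3.7]{SS}. Our results do not decide that conjecture. Lee \cite{Lee} shows that it is equivalent to Seymour's conjecture on edge-colouring planar multigraphs.

\end{document}
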